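\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title[Parabolic equations in Musielak--Orlicz spaces by blow-up]{Parabolic equations in Musielak--Orlicz spaces: a short proof by blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the existence and uniqueness theorems of Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski for monotone parabolic equations governed by an $N$-function which is discontinuous in time. The existence proof takes place in $L^1$ and $L^2$, and the limit of the fluxes is identified by a blow-up at Lebesgue points. It uses no approximation in the Musielak--Orlicz space, so it needs no regularity of the $N$-function in space either. Uniqueness in the isotropic case follows from a pointwise estimate of one test function.
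\end{abstract}

\maketitle

\section{Introduction}

\subsection{PDEs in Musielak--Orlicz spaces}
The subject of this note is the problem
\begin{equation}\label{eq:main}
u_t=\DIV A(t,x,\nabla u)+f\ \text{ in }(0,T)\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,
\end{equation}
on a bounded open set $\Omega\subset\R^d$. The operator $A$ is monotone, and its growth is described by an $N$-function $M(t,x,\xi)$ which need not be doubling or isotropic. The usual monotonicity method requires testing the limit equation with its own solution. This is delicate, since smooth functions may fail to be dense in the energy space.

Elmahi and Meskine \cite{EM} justified such testing for $M=M(|\xi|)$ by approximation in the modular topology. Chlebicka, Gwiazda and Zatorska-Goldstein \cite{CGZ} treated anisotropic $M(t,x,\xi)$ under a balance condition limiting its oscillation in $(t,x)$. Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} showed that a balance condition in $x$ alone gives existence and, for isotropic $M$, uniqueness. Their proof combines the existence theorem of \cite{EM}, duality of Musielak--Orlicz spaces, a modular approximation theorem and a local energy equality; for uniqueness, the cut-off is removed by flattening the boundary. The later extensions to integrable data \cite{BW} and to stochastic forcing \cite{GWWZ} build on these results.

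A second line of research relies on compensated compactness. Dolzmann, Hungerb\"uhler and M\"uller \cite{DHM} proved a div--curl inequality for elliptic systems with measure data, by testing with a truncated difference between the solution and an affine map and then blowing up. Zhikov \cite{Z} and Zhikov and Pastukhova \cite{ZP} developed elliptic and parabolic compensated compactness lemmas for non-standard growth. Alkhutov and Zhikov \cite{AZ} obtained existence for the $p(t,x)$-Laplacian with a measurable exponent separated from $1$ and $\infty$.

We prove both theorems of \cite{BGS}, following the second line for existence. The argument has three ingredients.
\begin{itemize}
\item The Yosida approximation of $A$ gives approximate solutions within the classical $L^2$ theory. Lipschitz, strongly monotone approximations of this kind are used for power growth in \cite{BMM}.
\item A div--curl inequality (Lemma \ref{lem:divcurl}) identifies the limit. It is a parabolic version of the argument of \cite{DHM}, and is closely related to \cite{ZP}. What we exploit is that weak $L^1$ convergence of the fluxes suffices. Thus $M$ serves only to provide equi-integrability, and existence holds without any balance condition.
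\item For uniqueness we keep the doubly mollified truncation of \cite{BGS} and the use of Jensen's inequality from \cite{CGZ,BGS}, but we cut off at the scale of the mollifier. One estimate then covers the interior and the boundary. No mollification in time, density theorem or change of coordinates is needed.
\end{itemize}
The only results quoted without proof are classical facts about Lebesgue and Sobolev spaces and monotone operators.

\subsection{Musielak--Orlicz spaces}
We write $\Omega_t=(0,t)\times\Omega$ and $z=(t,x)$, and $\|\cdot\|_2$ is the norm of $L^2(\Omega)$.

\begin{Def}[$N$-function]
A Young function is a convex map $m:[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, such that $m(s)/s$ tends to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$. An $N$-function is a Carath\'eodory map $M:\Omega_T\times\R^d\to\R$, even and convex in $\xi$, such that
$$
m_1(|\xi|)\le M(z,\xi)\le m_2(|\xi|)
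$$
for some Young functions $m_1,m_2$. It is isotropic if it depends on $\xi$ only through $|\xi|$. Its conjugate is $M^*(z,a)=\sup_\xi\,(a\cdot\xi-M(z,\xi))$.
\end{Def}

\begin{Def}[Function spaces]
The space $L_M(\Omega_T)$ consists of the measurable fields $\xi:\Omega_T\to\R^d$ with $M(\cdot,\xi/\lambda)\in L^1(\Omega_T)$ for some $\lambda>0$. The space $L_{M^*}(\Omega_T)$ is defined in the same way, and
$$
V^M_T=\{u\in L^1(0,T;W^{1,1}_0(\Omega))\cap L^\infty(0,T;L^2(\Omega)):\ \nabla u\in L_M(\Omega_T)\}.
$$
\end{Def}

By convexity, these are vector spaces. The definition of $M^*$ gives
\begin{equation}\label{eq:young}
|a\cdot\xi|\le M(z,\xi)+M^*(z,a),\qquad \lambda|a|\le m_2(\lambda)+M^*(z,a)\quad(\lambda\ge0).
\end{equation}
So both $M$ and $M^*$ are superlinear, uniformly in $z$. Hence $L_M,L_{M^*}\subset L^1$, and a sequence with bounded $\int_{\Omega_T}M(z,\xi_n)$ or bounded $\int_{\Omega_T}M^*(z,\xi_n)$ is equi-integrable. By the Dunford--Pettis theorem, it has a subsequence converging weakly in $L^1$.

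\subsection{Main result}

\begin{Ass}[Assumptions on $A$]\label{ass:A}
The map $A:\Omega_T\times\R^d\to\R^d$ has the following properties, for a.e.\ $z$ and all $\xi,\zeta\in\R^d$:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $A$ is measurable in $z$ and continuous in $\xi$;
\item\label{A2} $M(z,\xi)+M^*(z,A(z,\xi))\le c\,A(z,\xi)\cdot\xi+h(z)$, with fixed $c>0$ and $h\in L^\infty(\Omega_T)$;
\item\label{A3} $(A(z,\xi)-A(z,\zeta))\cdot(\xi-\zeta)\ge0$;
\item\label{A4} $A(z,0)=0$.
\end{enumerate}
\end{Ass}

In particular, $A(z,\xi)\cdot\xi\ge0$. Moreover, \ref{A2} and \eqref{eq:young} with $\lambda=c|\xi|+1$ yield
\begin{equation}\label{eq:Abound}
|A(z,\xi)|\le m_2(c|\xi|+1)+\|h\|_\infty.
\end{equation}

The next assumption is used only for uniqueness. For a cube $Q$ meeting $\Omega$, let $5Q$ be its concentric dilate by the factor $5$. Put $M_Q(t,\xi)=\essinf_{y\in5Q\cap\Omega}M(t,y,\xi)$, and let $M_Q^{**}$ be its second conjugate in $\xi$.

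\begin{Ass}[Balance condition]\label{ass:M}
There are $\xi_0,\delta_0>0$ such that for each $K>1$ one can find $R$ with the following property. If $Q$ has edge $\delta<\delta_0$, then for a.e.\ $(t,x)\in(0,T)\times(Q\cap\Omega)$
$$
M(t,x,\xi)\le R\,M_Q^{**}(t,\xi)\qquad\text{whenever }\xi_0<|\xi|\le K/\delta.
$$
\end{Ass}

\begin{rem}
In \cite{BGS} the quotient $M/M_Q^{**}$ is bounded by a function $\Theta(t,\delta,|\xi|)$ which is nondecreasing in its last variable and satisfies $\Theta(t,\delta,K/\delta)\le R$. That hypothesis implies Assumption \ref{ass:M}.
\end{rem}

A \emph{weak solution} of \eqref{eq:main} is a function $u\in V^M_T$ such that $\alpha=A(\cdot,\nabla u)$ belongs to $L_{M^*}(\Omega_T)$ and
\begin{equation}\label{eq:weak}
\int_{\Omega_T}(-u\,\partial_t\varphi+\alpha\cdot\nabla\varphi-f\varphi)=\int_\Omega u_0\,\varphi(0)\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\Omega).
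\end{equation}
As usual, it is enough to test with products $\gamma(t)\phi(x)$. Therefore, for any $u\in L^\infty(0,T;L^2(\Omega))$ and $\alpha\in L^1(\Omega_T)$, identity \eqref{eq:weak} holds if and only if $u$ has a representative $[0,T]\to L^2(\Omega)$ such that
\begin{equation}\label{eq:slice}
\int_\Omega(u(t)-u_0)\,\phi=\int_{\Omega_t}(f\phi-\alpha\cdot\nabla\phi)\qquad\text{for all }t\in[0,T],\ \phi\in C_c^\infty(\Omega).
\end{equation}
This representative is weakly continuous, and it is the one we always use.

\begin{thm}[Existence of solutions]\label{thm:ex}
Let $\Omega$ be bounded and open, let $M$ be any $N$-function and let $A$ satisfy Assumption \ref{ass:A}. For all $u_0\in L^2(\Omega)$ and $f\in L^2(\Omega_T)$, problem \eqref{eq:main} has a weak solution such that, for every $t\in[0,T]$,
\begin{equation}\label{eq:energyineq}
\frac12\|u(t)\|_2^2+\int_{\Omega_t}A(z,\nabla u)\cdot\nabla u\le\frac12\|u_0\|_2^2+\int_{\Omega_t}fu.
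\end{equation}
\end{thm}

\begin{thm}[Uniqueness of solutions]\label{thm:un}
Assume in addition that $\Omega$ is Lipschitz, and that $M$ is isotropic and satisfies Assumption \ref{ass:M}. Then \eqref{eq:main} has exactly one weak solution, and \eqref{eq:energyineq} is an equality for every $t\in[0,T]$.
\end{thm}

These statements contain \cite[Theorems 1.23 and 1.24]{BGS}. There the data are bounded, and the Lipschitz boundary and the balance condition are assumed for existence as well.

\section{Auxiliary theory and results}

\subsection{Truncation and mollification}
For $k>0$ we use the smooth truncation and its primitive
$$
T_k(s)=k\tanh(s/k),\qquad G_k(s)=\int_0^sT_k(\sigma)\diff\sigma=k^2G_1(s/k).
$$
They satisfy $|T_k(s)|\le\min\{k,|s|\}$, $0<T_k'\le T_k'(0)=1$ and $0\le G_k(s)\le s^2/2$. We fix an even, nonnegative $\eta\in C_c^\infty(B_1)$ with integral $1$, where $B_1$ is the unit ball of $\R^d$. We write $v^\varepsilon$ for the convolution of $v$ in $x$ with $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$.

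The following consequence of Egorov's theorem and equi-integrability holds on sets of finite measure:
\begin{equation}\label{eq:product}
v_n\weak v\text{ in }L^1,\quad b_n\to b\text{ in measure},\quad|b_n|\le C\quad\Longrightarrow\quad\int b_nv_n\to\int bv.
\end{equation}

\subsection{Regularization of the operator}
We recall the $L^2$ theory of monotone parabolic equations \cite[Propositions III.4.1 and III.1.2]{Sh}. Let $B(z,p)$ be measurable in $z$, Lipschitz and strongly monotone in $p$ uniformly in $z$, and let $B(z,0)=0$. Then for $u_0\in L^2(\Omega)$ and $f\in L^2(\Omega_T)$ there is $u\in C([0,T];L^2(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega))$ which, together with $\alpha=B(\cdot,\nabla u)$, satisfies \eqref{eq:slice} and
\begin{equation}\label{eq:energy}
\frac12\|u(t)\|_2^2+\int_{\Omega_t}\alpha\cdot\nabla u=\frac12\|u_0\|_2^2+\int_{\Omega_t}fu\qquad\text{for all }t\in[0,T].
\end{equation}

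\begin{lem}\label{lem:reg}
Under the assumptions of Theorem \ref{thm:ex}, for each $n\ge1$ there are $u_n\in C([0,T];L^2(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega))$ and $\xi_n,a_n,\alpha_n\in L^2(\Omega_T;\R^d)$ such that $(u_n,\alpha_n)$ satisfies \eqref{eq:slice} and \eqref{eq:energy}, and
\begin{equation}\label{eq:reg}
a_n=A(\cdot,\xi_n),\qquad\nabla u_n=\xi_n+\tfrac1na_n,\qquad\alpha_n=a_n+\tfrac1n\nabla u_n.
\end{equation}
In particular,
\begin{equation}\label{eq:lower}
\alpha_n\cdot\nabla u_n=a_n\cdot\xi_n+\tfrac1n|a_n|^2+\tfrac1n|\nabla u_n|^2\ge a_n\cdot\xi_n\ge0.
\end{equation}
\end{lem}

\begin{proof}
The map $\xi\mapsto\xi+\frac1nA(z,\xi)$ is continuous and strongly monotone, hence a bijection of $\R^d$ \cite{Mi}. Let $J(z,\cdot)$ be its inverse. It is measurable in $z$: the point $J(z,p)$ lies in a given compact set if and only if the infimum of $|\xi+\frac1nA(z,\xi)-p|$ over a countable dense subset of that set is zero.

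Let $p=\xi+\frac1na$ and $p'=\xi'+\frac1na'$, where $a=A(z,\xi)$ and $a'=A(z,\xi')$. By \ref{A3},
$$
(a-a')\cdot(p-p')\ge\tfrac1n|a-a'|^2.
$$
Thus $p\mapsto A(z,J(z,p))$ is monotone and $n$-Lipschitz, and it vanishes at $0$ by \ref{A4}. Let $u_n$ be the solution corresponding to $B(z,p)=A(z,J(z,p))+\frac1np$, and put $\xi_n=J(\cdot,\nabla u_n)$.
\end{proof}

\subsection{A div--curl inequality for the equation $u_t=\DIV\alpha+f$}
The next lemma takes the place of the energy equality for the limit problem. It involves neither $A$ nor $M$.

\begin{lem}\label{lem:divcurl}
Let $u_n\in L^2(0,T;W^{1,2}(\Omega))$ and $\alpha_n,f\in L^2(\Omega_T)$ satisfy $\partial_tu_n=\DIV\alpha_n+f$ in distributions. Suppose that
$$
u_n\to u,\qquad\alpha_n\weak\alpha,\qquad g_n\weak g\qquad\text{in }L^1(\Omega_T),
$$
and that $\nabla u\in L^1(\Omega_T)$. If $g_n\le\alpha_n\cdot\nabla u_n$ a.e.\ for all $n$, then $g\le\alpha\cdot\nabla u$ a.e.
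\end{lem}

\begin{proof}
\underline{Comparison with affine functions.} Let $\ell=\ell(x)$ be affine with gradient $p$, let $r>0$ and let $0\le\psi\in C_c^\infty(\Omega_T)$. Testing the equation with $\psi\,T_r(u_n-\ell)$ gives
$$
\int_{\Omega_T}\psi\,T_r'(u_n-\ell)\,\alpha_n\cdot(\nabla u_n-p)=\int_{\Omega_T}G_r(u_n-\ell)\,\partial_t\psi+T_r(u_n-\ell)(f\psi-\alpha_n\cdot\nabla\psi).
$$
This is the usual chain rule, valid because $u_n$, $\nabla u_n$, $\alpha_n$ and $f$ lie in $L^2$. As $\psi\,T_r'\ge0$, we may bound $\alpha_n\cdot\nabla u_n$ from below by $g_n$. We then let $n\to\infty$, using \eqref{eq:product} and the Lipschitz continuity of $G_r$:
\begin{equation}\label{eq:affine}
\int_{\Omega_T}\psi\,T_r'(u-\ell)\,(g-\alpha\cdot p)\le\int_{\Omega_T}G_r(u-\ell)\,\partial_t\psi+T_r(u-\ell)(f\psi-\alpha\cdot\nabla\psi).
\end{equation}
The limit also satisfies $\partial_tu=\DIV\alpha+f$.

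\smallskip
\noindent\underline{Blow-up of $u$.} Given $z_0=(t_0,x_0)\in\Omega_T$ and small $r>0$, write
$$
[v]_r(s,y)=v(t_0+r^2s,\,x_0+ry),\qquad(s,y)\in P:=(-1,1)\times B_1.
$$
If $v\in L^1(\Omega_T)$, then for a.e.\ $z_0$ we have $[v]_r\to v(z_0)$ in $L^1(P)$ as $r\to0$. This is Lebesgue's differentiation theorem for the parabolic metric, for which Lebesgue measure is doubling \cite[Chapters 1--2]{H}. Fix $z_0$ with this property for $v=\nabla u,\alpha,f,g$, and set
$$
p=\nabla u(z_0),\qquad\ell_r(x)=b_r+p\cdot(x-x_0),\qquad w_r=\frac{[u-\ell_r]_r}{r}.
$$
We choose $b_r\in\R$ so that $\mu_r(s)=\int_{B_1}w_r(s,y)\,\eta(y)\diff y$ has mean zero on $(-1,1)$. Then
$$
\nabla w_r=[\nabla u]_r-p,\qquad\partial_sw_r=\DIV\big([\alpha]_r-\alpha(z_0)\big)+r[f]_r.
$$
Testing the second identity with $\eta$ gives
$$
\|\mu_r'\|_{L^1(-1,1)}\le C\|[\alpha]_r-\alpha(z_0)\|_{L^1(P)}+Cr\|[f]_r\|_{L^1(P)}\to0.
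$$
By Poincar\'e's inequality, in $y$ for $w_r-\mu_r$ and in $s$ for $\mu_r$,
\begin{equation}\label{eq:flat}
\|w_r\|_{L^1(P)}\le C\|\nabla w_r\|_{L^1(P)}+C\|\mu_r'\|_{L^1(-1,1)}\to0.
\end{equation}

\smallskip
\noindent\underline{Blow-up of the inequality.} Fix $0\le\chi\in C_c^\infty(P)$ with integral $1$. In \eqref{eq:affine} take $\ell=\ell_r$ and $\psi(t,x)=\chi\big(\frac{t-t_0}{r^2},\frac{x-x_0}{r}\big)$. After a change of variables,
$$
\int_P\chi\,T_1'(w_r)\,\big([g]_r-[\alpha]_r\cdot p\big)\le\int_PG_1(w_r)\,\partial_s\chi+T_1(w_r)\big(r[f]_r\,\chi-[\alpha]_r\cdot\nabla\chi\big).
$$
Recall that $G_1(0)=T_1(0)=0$ and $T_1'(0)=1$. By \eqref{eq:flat} and \eqref{eq:product}, as $r\to0$ the right-hand side tends to $0$ and the left-hand side tends to $g(z_0)-\alpha(z_0)\cdot\nabla u(z_0)$.
\end{proof}

\section{Proof of existence result (Theorem \ref{thm:ex})}

\noindent\underline{Compactness.} Take the sequences from Lemma \ref{lem:reg}. By \eqref{eq:energy}, \eqref{eq:lower} and Gr\"onwall's lemma, $\sup_t\|u_n(t)\|_2$ and $\int_{\Omega_T}a_n\cdot\xi_n$ are bounded. By \ref{A2}, so is $\int_{\Omega_T}M(z,\xi_n)+M^*(z,a_n)$. Along a subsequence, therefore, $\xi_n\weak\xi$ and $a_n\weak\alpha$ in $L^1(\Omega_T)$. By \eqref{eq:reg}, also $\nabla u_n\weak\xi$ and $\alpha_n\weak\alpha$ in $L^1(\Omega_T)$.

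We use the Aubin--Lions lemma in the form \cite[Corollary 4]{Si}. If $X_0\subset X\subset X_1$ are Banach spaces and the first embedding is compact, then a sequence bounded in $L^1(0,T;X_0)$, with time derivatives bounded in $L^1(0,T;X_1)$, is relatively compact in $L^1(0,T;X)$. Since $\partial_tu_n=\DIV\alpha_n+f$, this applies with $X_0=W^{1,1}_0(\Omega)$, $X=L^1(\Omega)$ and $X_1=(W_0^{d+1,2}(\Omega))^*$. So we may assume that $u_n\to u$ in $L^1(\Omega_T)$, and weakly-$*$ in $L^\infty(0,T;L^2(\Omega))$. Then $\xi=\nabla u$, and $u\in L^1(0,T;W^{1,1}_0(\Omega))$ because closed subspaces are weakly closed.

The right-hand side of \eqref{eq:slice} for $(u_n,\alpha_n)$ converges for every $t$ and $\phi$. Hence, after changing $u$ on a null set of times, $u_n(t)\weak u(t)$ in $L^2(\Omega)$ for every $t\in[0,T]$, and $(u,\alpha)$ satisfies \eqref{eq:slice}.

\smallskip
\noindent\underline{Identification of the flux.} Let $\zeta\in L^\infty(\Omega_T;\R^d)$. By \eqref{eq:lower} and \ref{A3},
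\begin{equation}\label{eq:gn}
\alpha_n\cdot\nabla u_n\ge a_n\cdot\xi_n\ge g_n:=a_n\cdot\zeta+A(z,\zeta)\cdot(\xi_n-\zeta).
\end{equation}
Since $A(\cdot,\zeta)$ is bounded by \eqref{eq:Abound}, we have
$$
g_n\weak g:=\alpha\cdot\zeta+A(z,\zeta)\cdot(\nabla u-\zeta)\qquad\text{in }L^1(\Omega_T).
$$
Lemma \ref{lem:divcurl} gives $g\le\alpha\cdot\nabla u$, that is,
$$
\big(\alpha(z)-A(z,\zeta)\big)\cdot\big(\nabla u(z)-\zeta\big)\ge0.
$$
Outside one null set this holds for all constant $\zeta\in\mathbb{Q}^d$, and so, by \ref{A1}, for all $\zeta\in\R^d$. We now use Minty's trick at a fixed point $z$. Take $\zeta=\nabla u(z)-\tau e$, divide by $\tau>0$ and let $\tau\to0$. This gives $(\alpha(z)-A(z,\nabla u(z)))\cdot e\ge0$ for every $e\in\R^d$. Thus $\alpha=A(\cdot,\nabla u)$ a.e.

\smallskip
\noindent\underline{Energy inequality.} Choose $\zeta=\nabla u\,\one_{\{|\nabla u|\le k\}}$, so that $g=\alpha\cdot\nabla u\,\one_{\{|\nabla u|\le k\}}$ by \ref{A4}. Insert \eqref{eq:gn} into \eqref{eq:energy} for $u_n$ and let $n\to\infty$. By weak lower semicontinuity of the norm, for every $t\in[0,T]$,
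$$
\frac12\|u(t)\|_2^2+\int_{\Omega_t}\alpha\cdot\nabla u\,\one_{\{|\nabla u|\le k\}}\le\frac12\|u_0\|_2^2+\int_{\Omega_t}fu.
$$
As $\alpha\cdot\nabla u\ge0$, monotone convergence yields \eqref{eq:energyineq}. In particular, $A(\cdot,\nabla u)\cdot\nabla u$ is integrable, and \ref{A2} shows that $\nabla u\in L_M(\Omega_T)$ and $\alpha\in L_{M^*}(\Omega_T)$. Hence $u$ is a weak solution. \qed

\section{Proof of uniqueness result (Theorem \ref{thm:un})}

In this section the assumptions of Theorem \ref{thm:un} hold, and functions are extended by zero outside $\Omega$. We put
$$
\varrho(x)=\dist(x,\R^d\setminus\Omega),\qquad\psi_\varepsilon=\min\{1,(\varrho/\varepsilon-2)_+\}.
$$
Thus $\psi_\varepsilon=0$ where $\varrho\le2\varepsilon$, $\psi_\varepsilon=1$ where $\varrho\ge3\varepsilon$, and $|\nabla\psi_\varepsilon|\le1/\varepsilon$.

\begin{lem}\label{lem:test}
Let $u\in V^M_T$, $\alpha\in L_{M^*}(\Omega_T)$, $k>0$ and $\varphi_\varepsilon=(\psi_\varepsilon T_k(u^\varepsilon))^\varepsilon$. Then
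$$
\alpha\cdot\nabla\varphi_\varepsilon\to T_k'(u)\,\alpha\cdot\nabla u\qquad\text{in }L^1(\Omega_T)\text{ as }\varepsilon\to0.
$$
\end{lem}

\begin{proof}
If $\Omega'\Subset\Omega$ and $\varepsilon$ is small, then $\nabla\varphi_\varepsilon=(T_k'(u^\varepsilon)(\nabla u)^\varepsilon)^\varepsilon$ on $(0,T)\times\Omega'$, and this tends to $T_k'(u)\nabla u$ in $L^1$. So the claimed convergence holds in measure. By Vitali's theorem, it suffices to bound $|\alpha\cdot\nabla\varphi_\varepsilon|$ by functions converging in $L^1(\Omega_T)$.

Tile $\R^d$ by cubes $Q$ of edge $3\varepsilon<\delta_0$ and let $x\in Q\cap\Omega$. Then $B(x,6\varepsilon)\subset5Q\subset B(x,10\sqrt d\,\varepsilon)$. For a.e.\ $t$ we have $u(t)\in W^{1,1}(\R^d)$, and the product rule gives
$$
|\nabla\varphi_\varepsilon(t,x)|\le C\fint_{5Q}|\nabla u(t,y)|\diff y+\one_{\{\varrho(x)\le4\varepsilon\}}\,\frac C\varepsilon\fint_{5Q}|u(t,y)|\diff y.
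$$
If $\varrho(x)\le4\varepsilon$, then $5Q$ contains a ball of radius $\varepsilon$ centered on $\partial\Omega$. Since $\Omega$ is Lipschitz, for small $\varepsilon$ the function $u(t)$ vanishes on a fixed proportion of $5Q$. Poincar\'e's inequality then bounds the second term by a multiple of the first. On the other hand, $|\nabla\varphi_\varepsilon|\le k\|\nabla\eta_\varepsilon\|_{L^1}$. Hence, with $C_0$ depending only on $\Omega$ and $\eta$,
\begin{equation}\label{eq:pointwise}
|\nabla\varphi_\varepsilon(t,x)|\le C_0\min\Big\{\frac k\varepsilon,\ \fint_{5Q}|\nabla u(t,y)|\diff y\Big\}.
\end{equation}

Choose $\lambda>0$ such that $F=M(\cdot,\nabla u/\lambda)$ and $M^*(\cdot,\alpha/\lambda)$ are integrable, and set $\xi=\nabla\varphi_\varepsilon(t,x)/(C_0\lambda)$. The first bound in \eqref{eq:pointwise} and Assumption \ref{ass:M} with $K=1+3k/\lambda$ give, for a.e.\ $(t,x)$,
$$
M(t,x,\xi)\le m_2(\xi_0)+R\,M_Q^{**}(t,\xi).
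$$
By isotropy, $M_Q^{**}(t,\xi)$ is a convex, nondecreasing function of $|\xi|$ which vanishes at $0$. Also $M_Q^{**}(t,\cdot)\le M(t,y,\cdot)$ for a.e.\ $y\in5Q\cap\Omega$, first at rational points and then everywhere by continuity. The second bound in \eqref{eq:pointwise} and Jensen's inequality therefore give $M_Q^{**}(t,\xi)\le\fint_{5Q}F(t,y)\diff y$. Using \eqref{eq:young}, we arrive at
$$
\frac{|\alpha\cdot\nabla\varphi_\varepsilon|}{C_0\lambda^2}\le M^*(t,x,\alpha/\lambda)+m_2(\xi_0)+CR\fint_{B(x,10\sqrt d\,\varepsilon)}F(t,y)\diff y.
$$
The right-hand side converges in $L^1(\Omega_T)$ as $\varepsilon\to0$.
\end{proof}

\begin{lem}[Global energy equality]\label{lem:energy}
If $u\in V^M_T$ and $\alpha\in L_{M^*}(\Omega_T)$ satisfy \eqref{eq:slice} with some $u_0\in L^2(\Omega)$ and $f\in L^2(\Omega_T)$, then they satisfy \eqref{eq:energy}.
\end{lem}

\begin{proof}
Let $\varrho(x)>\varepsilon$ and take $\phi=\eta_\varepsilon(x-\cdot)$ in \eqref{eq:slice}. We see that $t\mapsto u^\varepsilon(t,x)$ is absolutely continuous on $[0,T]$, with initial value $u_0^\varepsilon(x)$ and derivative $\DIV\alpha^\varepsilon+f^\varepsilon$. Multiply by $\psi_\varepsilon T_k(u^\varepsilon)$, integrate over $\Omega_t$, and move the divergence and the mollifier to the other factor. For every $t\in[0,T]$ this gives
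$$
\int_\Omega\psi_\varepsilon\big[G_k(u^\varepsilon(t))-G_k(u_0^\varepsilon)\big]=\int_{\Omega_t}(f\varphi_\varepsilon-\alpha\cdot\nabla\varphi_\varepsilon).
$$
As $\varepsilon\to0$, we have $u^\varepsilon(t)\to u(t)$ and $u_0^\varepsilon\to u_0$ in $L^2(\Omega)$, and $\varphi_\varepsilon\to T_k(u)$ in $L^2(\Omega_T)$. By Lemma \ref{lem:test},
$$
\int_\Omega\big[G_k(u(t))-G_k(u_0)\big]=\int_{\Omega_t}\big(f\,T_k(u)-T_k'(u)\,\alpha\cdot\nabla u\big).
$$
As $k\to\infty$, we have $G_k(s)\to s^2/2$, $T_k(s)\to s$ and $T_k'(s)\to1$. Since $\alpha\cdot\nabla u\in L^1(\Omega_T)$ by \eqref{eq:young}, dominated convergence gives \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:un}]
By Lemma \ref{lem:energy}, every weak solution satisfies \eqref{eq:energyineq} with equality. Let $u$ and $v$ be two weak solutions. The same lemma applies to $u-v$, with flux $A(\cdot,\nabla u)-A(\cdot,\nabla v)$ and zero data. By \ref{A3}, for every $t\in[0,T]$,
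$$
\frac12\|u(t)-v(t)\|_2^2=-\int_{\Omega_t}\big(A(z,\nabla u)-A(z,\nabla v)\big)\cdot(\nabla u-\nabla v)\le0.
$$
Hence $u=v$.
\end{proof}

\end{document}
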